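\documentclass[11pt,a4paper]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\bn}{\mathsf{b}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\opt}{\operatorname{opt}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}

\title{Parameterized and Polynomial-Time Approximability\\ of Graph Burning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The burning number $\bn(G)$ of a graph $G$ is the least $k$ such that $G$ can be covered by balls of radii $0,1,\dots,k-1$.
Kobayashi and Otachi proved that deciding $\bn(G)\le k$ is W[2]-complete parameterized by $k$.
We determine how far this hardness extends to approximation.
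For a computable function $h$ with $1\le h(k)\le k$, consider the problem of distinguishing $\bn(G)\le k$ from $\bn(G)>2k-h(k)$.
We solve it in time $16^{k}n^{h(k)+O(1)}$ and show that, unless $\mathrm{FPT}=\mathrm{W[1]}$, it is fixed-parameter tractable only when $h$ is bounded.
It is W[2]-hard when $h(k)\ge\varepsilon k$, so $2$ is the optimal ratio for fixed-parameter approximation.
We also show that polynomial-time algorithms cannot reach this ratio: there is a constant $\delta>0$ such that approximating the burning number within $2+\delta$ is NP-hard. The previous lower bound was $5/3-\varepsilon$.
Finally, we improve the best polynomial-time ratio from $2.314$ to $2.21$.
\end{abstract}

\section{Introduction}

\textsc{Graph Burning} was proposed by Bonato, Janssen, and Roshanbin~\cite{BJR} to measure how quickly a contagion can take over a network.
In every round, the fire advances to all neighbors of burning vertices and one new source is lit.
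The goal is to have the whole graph on fire after as few rounds as possible.

We use the equivalent formulation as a covering problem.
Graphs are undirected and unweighted, and $n$ denotes the number of vertices.
For a graph $G=(V,E)$, write $N_r[v]=\{w\in V\mid \dist(v,w)\le r\}$.
A \emph{burning sequence} of length $k$ is a tuple $(b_0,\dots,b_{k-1})\in V^k$ with $\bigcup_{i}N_i[b_i]=V$, and the \emph{burning number} $\bn(G)$ is the least length of such a tuple.
\textsc{Graph Burning} is the problem of deciding whether $\bn(G)\le k$.
We say that placing $v$ at \emph{position} $i$ \emph{burns} $N_i[v]$.
When we construct a sequence, the positions that we do not mention are filled arbitrarily.
The factor $2$ in this paper comes from the triangle inequality in the form
\begin{equation}\label{eq:double}
 p\in N_r[v]\quad\Longrightarrow\quad N_r[v]\subseteq N_{2r}[p].
\end{equation}

\subsection{Previous work}

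\textsc{Graph Burning} is NP-complete already on subcubic trees and on disjoint unions of paths~\cite{BBJRR}.
Its parameterized complexity was first considered by Kare and Reddy~\cite{KR}.
Kobayashi and Otachi~\cite{KO} answered the main question left there by proving, through a reduction from \textsc{Set Cover}, that the problem is W[2]-complete parameterized by $k$.
They also classified several structural parameterizations.

A greedy algorithm approximates the burning number within a factor of $3$~\cite{BBJRR,BK}.
Martinsson~\cite{Mar} and, independently, Lieskovsk\'y, Sgall, and Feldmann~\cite{LSF} improved the ratio to $2/(1-e^{-2})+\varepsilon<2.314$ by choosing the radii at random.
Lieskovsk\'y~\cite{Lie} later matched this ratio deterministically.
To our knowledge, no better ratio was known for general graphs.

On the negative side, the problem is APX-hard~\cite{MRPR}, even on connected cubic graphs~\cite{ACD}.
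The lower bounds $4/3$ and $5/3$ on the ratio were proved in~\cite{LSF} and~\cite{Mar}, respectively.
The reduction in~\cite{Mar} starts from \textsc{Dominating Set} with a constant gap, so together with~\cite{LRSW} it also excludes ratios below $5/3$ for fixed-parameter algorithms.
A lower bound of $2$ was known for the more general problem in which edges have lengths~\cite{LSF}.
That bound does not carry over by subdividing edges, because the new vertices must be burned and can also serve as sources.

\textsc{Graph Burning} is a special case of \textsc{Non-Uniform $k$-Center}~\cite{CGK}; see~\cite{BP} for recent bicriteria results on the latter.
The fixed-parameter $2$-approximation for that problem by Bandyapadhyay, Friggstad, and Mousavi~\cite{BFM} finds a burning sequence of length $2k-1$ in time $2^{O(k\log k)}n^{O(1)}$ whenever $\bn(G)\le k$.

\subsection{Our results}

Let $h$ be a computable integer-valued function with $1\le h(k)\le k$.
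The problem \textsc{$h$-Gap Burning} asks, given $G$ and the parameter $k$, to distinguish
\[
 \bn(G)\le k \qquad\text{from}\qquad \bn(G)>2k-h(k).
\]
The choice $h(k)=k$ gives \textsc{Graph Burning} itself, and smaller functions $h$ give easier problems.
Our main result is a dichotomy over this whole range:
\begin{quote}
\emph{Unless $\mathrm{FPT}=\mathrm{W[1]}$, \textsc{$h$-Gap Burning} is fixed-parameter tractable if and only if $h$ is bounded.}
\end{quote}
Thus $2k-c$ rounds can be guaranteed in fixed-parameter time for every constant $c$, while $2k-\lceil\log\log k\rceil$ rounds cannot.
For $h(k)\ge\varepsilon k$ we obtain W[2]-hardness, which extends the theorem of~\cite{KO} from exact solutions to every ratio below $2$.
Under the Exponential Time Hypothesis (ETH) and a mild growth condition on $h$, the optimal exponent of $n$ is $\Theta(h(k))$.

It is then natural to expect that $2$ is also the threshold for polynomial time.
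We show that this is false unless $\mathrm{P}=\mathrm{NP}$, and we narrow the remaining interval from above as well.
The algorithms are in Section~\ref{sec:pos} and the lower bounds are in Section~\ref{sec:neg}.
The algorithms work on all graphs, and the lower bounds hold on connected graphs.
Table~\ref{tab} compares the results with the earlier bounds.

\begin{table}[htb]
\centering
\begin{tabular}{l|l|l}
 & Previous & This paper\\\hline
Fixed-parameter algorithm & length $2k-1$ \cite{BFM} & length $2k-c$ for every constant $c$\\
Fixed-parameter hardness & ratio $5/3-\varepsilon$ \cite{Mar,LRSW} & length $2k-h(k)$ for unbounded $h$\\
Polynomial-time algorithm & ratio $2.314$ \cite{Mar,LSF,Lie} & ratio $2.21$\\
NP-hardness & ratio $5/3-\varepsilon$ \cite{Mar} & ratio $2+\delta$
\end{tabular}
\caption{Approximating the burning number. Here $k=\bn(G)$.}
\label{tab}
\end{table}

Two questions remain open.
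First, we do not determine the polynomial-time threshold. It lies between $2+\delta$ and $2.21$, and our $\delta$ is extremely small.
Second, for unbounded $h(k)=o(k)$ we assume $\mathrm{FPT}\ne\mathrm{W[1]}$ rather than the weaker $\mathrm{FPT}\ne\mathrm{W[2]}$.
Our reduction would give the stronger conclusion if \textsc{Set Cover} were W[2]-hard with every computable gap; see~\cite{LZ} for a barrier to proving that.

\section{Positive results}\label{sec:pos}

We begin with the tractable side of the dichotomy.
The algorithm refines the branching of~\cite{BFM}: it guesses the largest balls exactly and treats the others in geometrically growing groups.

\begin{theorem}\label{thm:fpt}
Given a graph $G$ and integers $1\le h\le k$, one can in time $16^k n^{h+O(1)}$ either find a burning sequence of length $2k-h$ or conclude that $\bn(G)>k$.
\end{theorem}

\begin{proof}
Suppose that $(b_0,\dots,b_{k-1})$ is a burning sequence, and let $k'=k-h+1$.
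To each radius $r\in\{0,\dots,k-1\}$ we associate the position $r+k'-1$, which lies between $r$ and $2k-h-1$.
We try all $n^{h-1}$ choices of $b_{k'},\dots,b_{k-1}$ and place each guessed $b_r$ at the position associated with $r$.

Let $g=\lfloor\log_2k'\rfloor$. For $0\le j\le g$, let \emph{group} $j$ consist of the radii $r\in\{0,\dots,k'-1\}$ with $2^j\le k'-r<2^{j+1}$.
If $r$ and $r'$ are both in group $j$, then
\begin{equation}\label{eq:group}
 2r'\le 2k'-2^{j+1}\le r+k'-1 .
\end{equation}
As long as some vertex $p$ is unburned, we branch on a group that still has an unused radius, use up one such radius $r$, and place $p$ at position $r+k'-1$.

For the correct guess, consider the branch that always selects the group of a radius $r'$ with $p\in N_{r'}[b_{r'}]$. Note that $r'<k'$, as $p$ is unburned.
By \eqref{eq:double} and \eqref{eq:group}, this step burns all of $N_{r'}[b_{r'}]$, so the same $r'$ never occurs again.
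Hence the selected group always has an unused radius, and this branch burns $G$.

A node of the search tree is determined by a sequence of groups in which group $j$ occurs at most $2^j$ times.
Encode group $j$ by $g-j$ ones followed by a zero.
Distinct nodes then receive distinct binary strings of length at most $\sum_{j=0}^{g}2^j(g-j+1)<2^{g+2}\le4k$.
So each search tree has fewer than $16^k$ nodes.
If no branch succeeds for any guess, then $\bn(G)>k$.
\end{proof}

We now turn to polynomial time.
A \emph{fractional cover} of a set $P\subseteq V$ assigns nonnegative rational weights $x_{v,r}$ to finitely many pairs of a vertex $v$ and a radius $r$, so that
\[
 \sum_{(v,r)\,:\,p\in N_r[v]}x_{v,r}\ge1\qquad\text{for all }p\in P .
\]
This is the covering constraint of the usual relaxation of \textsc{Non-Uniform $k$-Center}~\cite{CGK}.
For a finite set $J$ of positions, define
\[
 m_J(r)=|\{i\in J\mid i\ge2r\}|,\qquad \Phi(x,J)=\sum_{v,r}\frac{x_{v,r}}{m_J(r)+1}.
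\]
The next lemma is a fractional and deterministic form of the randomized greedy argument of~\cite{Mar,LSF}.

\begin{lemma}\label{lem:greedy}
Given a fractional cover $x$ of $P$ and a set $J$ with $\Phi(x,J)<1$, one can find in polynomial time vertices $b_i$, $i\in J$, such that $P\subseteq\bigcup_{i\in J}N_i[b_i]$.
\end{lemma}

\begin{proof}
We use induction on $|J|$. We may assume that there is a vertex $p\in P$.
Then $J\neq\emptyset$, because $\Phi(x,\emptyset)=\sum_{v,r}x_{v,r}\ge1$.
For $i\in J$, obtain $x^i$ from $x$ by setting $x_{v,r}$ to zero whenever $p\in N_r[v]$ and $2r\le i$.
By \eqref{eq:double}, $x^i$ is a fractional cover of $P\setminus N_i[p]$.

Consider the contribution of a pair $(v,r)$ to $\sum_{i\in J}\Phi(x^i,J\setminus\{i\})$, and let $m=m_J(r)$.
The positions $i<2r$ together contribute
\[
 (|J|-m)\frac{x_{v,r}}{m+1}=(|J|+1)\frac{x_{v,r}}{m+1}-x_{v,r}.
\]
The other $m$ positions together contribute at most $x_{v,r}$, and they contribute nothing if $p\in N_r[v]$.
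Since the pairs with $p\in N_r[v]$ have total weight at least $1$,
\[
 \sum_{i\in J}\Phi(x^i,J\setminus\{i\})\le(|J|+1)\Phi(x,J)-1<|J| .
\]
Thus some $i\in J$ has $\Phi(x^i,J\setminus\{i\})<1$. We find it by trying all positions, set $b_i=p$, and recurse.
\end{proof}

On its own, Lemma~\ref{lem:greedy} gives the known ratio $2/(1-e^{-2})+\varepsilon$.
The improvement comes from observing that the centers of the fractional balls are themselves fractionally covered.
Sampling some balls, as in the standard rounding for maximum coverage, therefore hits a constant fraction of these centers.
After the sampled balls are enlarged by $k-1$, they contain every ball whose center was hit.

\begin{theorem}\label{thm:approx}
There is a deterministic polynomial-time algorithm that finds a burning sequence of length at most $2.21\,\bn(G)$.
\end{theorem}

\begin{proof}
Let $k_0$ be a sufficiently large constant divisible by $5$.
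If $\bn(G)\le k_0$, exhaustive search finds an optimal sequence, so assume that $\bn(G)>k_0$.
By linear programming, find the least $k\ge k_0$ divisible by $5$ for which $V$ has a fractional cover $x$ that uses only the radii $0,\dots,k-1$ and satisfies $\sum_vx_{v,r}=1$ for each of them.
A burning sequence of length $k$ gives such a cover, so $k\le\bn(G)+4$.
It suffices to find a burning sequence of length $K=\lfloor2.21(k-4)\rfloor$.

For $0\le j<k/5$, let $I_j=\{k+5j+3,\,k+5j+4,\,k+5j+5\}$.
Let $I=\bigcup_jI_j$ and $J=\{0,\dots,K-1\}\setminus I$. Since $k$ is large, all positions in $I$ are smaller than $K$.
For $0\le r<k$, the set $I$ has $\frac35\min\{k,2k-2r\}+O(1)$ elements that are at least $2r$.
Hence $m_J(r)+1=k\,\nu(r/k)+O(1)$, where
\[
 \nu(y)=\begin{cases}1.61-2y&\text{if }0\le y\le1/2,\\ 1.01-0.8y&\text{if }1/2\le y\le1.\end{cases}
\]
As $\nu\ge0.21$ on $[0,1]$, we obtain
\[
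 \Phi(x,J)=\sum_{r=0}^{k-1}\frac1{m_J(r)+1}=\int_0^1\frac{dy}{\nu(y)}+O(1/k)
 =\frac12\ln\frac{161}{61}+\frac54\ln\frac{61}{21}+O(1/k).
\]
The constant on the right is less than $1.819$, while $e^{3/5}>1.822$. We choose $k_0$ so that $\Phi(x,J)<e^{3/5}$ for all $k\ge k_0$.

Independently for each $j$ and each $i\in I_j$, select one pair $(v,r)$ with $5j\le r\le5j+4$, where $(v,r)$ has probability $x_{v,r}/5$, and set $b_i=v$.
Call the vertices of $N_r[v]$ \emph{hit}.
Since $i\ge r+k-1$, the ball $N_i[b_i]$ contains $N_{k-1}[w]$ for every $w\in N_r[v]$.
Obtain $x'$ from $x$ by setting to zero all weights $x_{w,r}$ for which $w$ is hit.
Then $x'$ is a fractional cover of the vertices not burned by the positions in $I$.

Fix a vertex $w$, and let $c_j$ be the total weight of the pairs $(v,r)$ with $w\in N_r[v]$ and $5j\le r\le5j+4$.
Since $\sum_jc_j\ge1$, the probability that $w$ is not hit is $\prod_j(1-c_j/5)^3\le e^{-3/5}$.
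So the expectation of $\Phi(x',J)$ is at most $e^{-3/5}\Phi(x,J)<1$.
The same product formula computes this expectation after any of the selections have been fixed.
The method of conditional expectations thus finds selections with $\Phi(x',J)<1$ in polynomial time.
Lemma~\ref{lem:greedy} now burns the remaining vertices with the positions in $J$.
\end{proof}

\section{Negative results}\label{sec:neg}

In this section we prove two theorems.

\begin{theorem}\label{thm:gap}
Let $h$ be a computable function with $1\le h(k)\le k$. The following hold even on connected graphs.
\begin{enumerate}
\item If $h$ is unbounded, then \textsc{$h$-Gap Burning} is not fixed-parameter tractable unless $\mathrm{FPT}=\mathrm{W[1]}$.
\item If $h(k)\ge\varepsilon k$ for a constant $\varepsilon>0$ and all $k$, then \textsc{$h$-Gap Burning} is $\mathrm{W[2]}$-hard.
\item If $h$ is unbounded and $h(k+1)\le2h(k)$ for all $k$, then \textsc{$h$-Gap Burning} cannot be solved in time $f(k)\,n^{o(h(k))}$ for any computable $f$ unless ETH fails.
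\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:np}
There is a constant $\delta>0$ such that, given a connected graph $G$ and an integer $k$, it is $\mathrm{NP}$-hard to distinguish $\bn(G)\le k$ from $\bn(G)>(2+\delta)k$.
\end{theorem}

Theorem~\ref{thm:fpt} and the first item of Theorem~\ref{thm:gap} give the dichotomy.
Using Theorem~\ref{thm:fpt} with $h=1$ and the second item with $h(k)=\lceil\varepsilon k\rceil$, we also get the following.

\begin{corollary}
Parameterized by $\bn(G)$, the burning number has a fixed-parameter $2$-approximation.
For every $\varepsilon>0$, it has no fixed-parameter $(2-\varepsilon)$-approximation unless $\mathrm{FPT}=\mathrm{W[2]}$.
\end{corollary}

Like the reductions in~\cite{KO,Mar,LSF}, ours start from covering problems.
For a set $U$ and a family $\cS$ of nonempty subsets whose union is $U$, let $\opt(U,\cS)$ be the least number of members of $\cS$ that cover $U$.

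\paragraph{The parameterized reduction.}
We rely on the following known results, in which $N$ is the size of $(U,\cS)$ and $s\ge1$ is the parameter.

\begin{proposition}\label{prop:sc}\leavevmode
\begin{enumerate}
\item[(a)] {\normalfont(Karthik, Laekhanukit, and Manurangsi~\cite{KLM}.)} Let $f$ and $F$ be computable functions with $F(s)\ge s$. No algorithm distinguishes $\opt(U,\cS)\le s$ from $\opt(U,\cS)>F(s)$ in time $f(s)N^{O(1)}$ unless $\mathrm{FPT}=\mathrm{W[1]}$, or in time $f(s)N^{o(s)}$ unless ETH fails.
\item[(b)] {\normalfont(Lin, Ren, Sun, and Wang~\cite{LRSW}.)} For every constant $c\ge1$, it is $\mathrm{W[2]}$-hard to distinguish $\opt(U,\cS)\le s$ from $\opt(U,\cS)>cs$.
\end{enumerate}
\end{proposition}

Fix an instance $(U,\cS,s)$ and an integer $R\ge s$.
For a function $D\colon\cS\to\{0,\dots,R\}$, let $D_1\ge D_2$ be its two largest values, counted with multiplicity (with $D_2=0$ if $|\cS|=1$).
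For each $u\in U$ we define a graph $X_u$.
Its vertices are the pairs $(a,D)$, with $a\in\{0,\dots,2R\}$ and $D\colon\cS\to\{0,\dots,R\}$, that satisfy two conditions:
\begin{enumerate}
\item[(X1)] $D$ is nonzero on at most two sets, and these sets contain $u$;
\item[(X2)] if $a<R$, then $D_1\le a$ and $3D_2\le a$.
\end{enumerate}
Distinct vertices $(a,D)$ and $(a',D')$ are adjacent if $|a-a'|\le1$ and $|D(S)-D'(S)|\le1$ for all $S\in\cS$.
The vertex $o_u=(0,0)$ of $X_u$ represents the element $u$.
Informally, $a$ records how far a vertex is from $o_u$, and $D(S)$ records its progress toward the set $S$.

For $S\in\cS$ and $0\le\sigma\le R$, the \emph{terminal} $c(S,\sigma)$ is the pair $(R+\sigma,D)$ in which $D(S)=R-\sigma$ and $D$ is zero elsewhere.
If $\sigma<R$, this pair is a vertex of $X_u$ exactly when $u\in S$.
The terminal $z=c(S,R)=(2R,0)$ does not depend on $S$ and is a vertex of every $X_u$.
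We obtain $G$ from the disjoint union of the graphs $X_u$ by identifying all copies of the same terminal.
The graph $G$ has $O(R^3|\cS|^2|U|)$ vertices and can be built in time polynomial in $R$ and $N$.

\begin{lemma}\label{lem:route}
Let $u\in S$ and $0\le\sigma\le R$. Every vertex $x=(a,D)$ of $X_u$ with $a\le R+\sigma$ satisfies
\[
 \dist(x,c(S,\sigma))\le\ell:=\max\{D_1,\ D_2+R-\sigma,\ R+\sigma-a\}.
\]
\end{lemma}

\begin{proof}
Let $t=\ell-(R-\sigma)$, so that $t\ge D_2$. For $0\le i\le\ell$, define $(a^{(i)},D^{(i)})$ by
\begin{align*}
 a^{(i)}&=\min\{a+i,\ R+\sigma\},\\
 D^{(i)}(S)&=\max\{D(S)-i,\ i-t,\ 0\},\\
 D^{(i)}(T)&=\max\{D(T)-i,\ 0\}\qquad(T\ne S).
\end{align*}
This sequence starts at $x$ and ends at $c(S,\sigma)$. Each coordinate stays within its range and changes by at most $1$ per step.
It remains to check (X1) and (X2).
For (X2) we may assume that $a^{(i)}<R$, in which case $a^{(i)}=a+i$ and $D_1\le a$.

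If $i\le t$, then $D^{(i)}\le D$ pointwise and $a^{(i)}\ge a$, so both conditions are inherited from $x$.
Suppose that $i>t$, and let $S_1$ be a set with $D(S_1)=D_1$.
As $i>D_2$, the function $D^{(i)}$ vanishes outside $\{S,S_1\}$, and (X1) follows.
The values of $D^{(i)}$ are at most $\max\{D_1,i\}\le a+i$.
If two of them are positive, then they are $D_1-i$ and $i-t$.
Three times the smaller one is then at most $(D_1-i)+2i\le a+i$. This proves (X2).
\end{proof}

The case $\sigma=R$ shows that $G$ is connected.

\begin{lemma}\label{lem:gap}
If $\opt(U,\cS)\le s$, then $\bn(G)\le R+2s+1$. If $\opt(U,\cS)>4R$, then $\bn(G)>2R$.
\end{lemma}

\begin{proof}
Let $\cS'\subseteq\cS$ be a cover of size at most $s$, and let $\Pi$ be the set of the numbers $s,2s,4s,\dots$ that are smaller than $R/12$.
We fill positions as follows, where $S$ ranges over $\cS'$.
\[
\begin{array}{l|l}
\text{vertices}&\text{positions}\\\hline
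z&R+2s\\
c(S,s)&R+s,\dots,R+2s-1\\
c(S,\lceil R/2\rceil)&R,\dots,R+s-1\\
c(S,5p)\text{, for each }p\in\Pi&R-p,\dots,R-p+s-1
\end{array}
\]
These ranges are pairwise disjoint, since every $p\in\Pi$ has $R-p+s-1<R$ and $R-2p+s-1<R-p$.
Let $x=(a,D)$ be a vertex of $X_u$, and take $S\in\cS'$ with $u\in S$.
Lemma~\ref{lem:route} and (X2) show that $x$ is burned:
\begin{itemize}
\item If $a\ge R$, then $\dist(x,z)\le\max\{D_1,D_2,2R-a\}\le R$.
\item If $R/2\le a<R$, then $D_2\le\lceil R/2\rceil\le a$, and so $\dist(x,c(S,\lceil R/2\rceil))\le R$.
\item If $a<R/2$ and $a<6s$, then $D_2<2s$, and so $\dist(x,c(S,s))\le R+s$.
\item If $6s\le a<R/2$, choose $p\in\Pi$ with $6p\le a<12p$. Then $D_1<R/2<R-p$ and $D_2<4p$, and so $\dist(x,c(S,5p))\le R-p$.
\end{itemize}
This proves the first statement.

For the second statement, fix $u\in U$ and define a function on the vertices $x=(a,D)$ of $G$ by
\[
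 \varphi_u(x)=\begin{cases}a&\text{if }x\in V(X_u),\\ 2R-\max_{S\ni u}D(S)&\text{otherwise.}\end{cases}
\]
A vertex that $X_u$ shares with another graph $X_{u'}$ is a terminal $c(S,\sigma)$ with $u\in S$, and there both expressions equal $R+\sigma$.
So the first expression is valid on all of $X_u$, and the second on all of $X_{u'}$ for every $u'\ne u$.
It follows that $\varphi_u$ changes by at most $1$ along each edge.
As $\varphi_u(o_u)=0$, we get $\dist(x,o_u)\ge\varphi_u(x)$.

We claim that, for every vertex $x=(a,D)$, two members of $\cS$ suffice to cover
\[
 U_x=\{u\in U\mid\dist(x,o_u)<2R\}.
\]
Let $u\in U_x$, so that $\varphi_u(x)<2R$.
Suppose first that $D\neq0$. Then $u$ lies in a set on which $D$ is nonzero: this follows from (X1) if $x\in V(X_u)$, and from the definition of $\varphi_u$ otherwise. There are at most two such sets.
Suppose now that $D=0$. Then $x\in V(X_u)$ and $a<2R$, so $x$ is not a terminal and $x$ determines $u$. Thus $|U_x|\le1$, and the claim holds.

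If $(b_0,\dots,b_{2R-1})$ is a burning sequence, then $U=\bigcup_iU_{b_i}$, and hence $\opt(U,\cS)\le4R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
In all three items $h$ is unbounded.
Given $(U,\cS,s)$, compute the least integer $k=k(s)$ with $h(k)\ge4s+2$.
Since $k\ge h(k)$, the number $R=k-2s-1$ is at least $s$, and we can construct $G$ as above.
By Lemma~\ref{lem:gap},
\begin{align*}
 \opt(U,\cS)\le s&\ \Longrightarrow\ \bn(G)\le k,\\
 \opt(U,\cS)>4k&\ \Longrightarrow\ \bn(G)>2R=2k-4s-2\ge2k-h(k).
\end{align*}
The first item follows from Proposition~\ref{prop:sc}(a) with $F(s)=4k(s)$.
In the second item $k(s)\le\lceil(4s+2)/\varepsilon\rceil\le7s/\varepsilon$, so Proposition~\ref{prop:sc}(b) applies with $c=28/\varepsilon$.
In the third item, the minimality of $k$ gives $h(k)\le2h(k-1)<8s+4$.
As $G$ has $O(k^3N^3)$ vertices, a running time of $f(k)n^{o(h(k))}$ would be at most $f'(s)N^{o(s)}$ for a computable $f'$. By Proposition~\ref{prop:sc}(a), ETH would fail.
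\end{proof}

\paragraph{The polynomial-time reduction.}
The proof of Theorem~\ref{thm:np} combines two known gap problems.

\begin{proposition}\label{prop:np}\leavevmode
\begin{enumerate}
\item[(a)] {\normalfont(Trevisan~\cite{Tre}, based on Feige~\cite{Fei}.)} For every constant $F$ there is an integer $B$ for which the following problem is $\mathrm{NP}$-hard. Given $(W_0,\cT_0,s_0)$, where every set in $\cT_0$ has at most $B$ elements, distinguish $\opt(W_0,\cT_0)\le s_0$ from $\opt(W_0,\cT_0)>Fs_0$.
\item[(b)] {\normalfont(Dinur, Guruswami, Khot, and Regev~\cite{DGKR}.)} For every integer $Q\ge3$ and every $\eta>0$, the following problem is $\mathrm{NP}$-hard. Given an unweighted hypergraph $H=(V,E)$ whose hyperedges have at most $Q$ vertices, distinguish the case that $H$ has a vertex cover of size at most $2|V|/Q$ from the case that every set of at least $\eta|V|$ vertices contains a hyperedge.
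\end{enumerate}
\end{proposition}

Here is the idea.
In a sequence of length slightly above $2k$, only about $2d$ positions are at least $2(k-d)$, so only that many balls can use \eqref{eq:double} to imitate balls of radius $k-d$.
We spread copies of the vertices of $H$ over many scales $d$, in such a way that these few balls achieve little at every scale.
The copies that a good solution does not select must also be burned.
We burn them through the \textsc{Set Cover} instance, whose hardness prevents a long sequence from exploiting this part of the graph too much.

Take $B$ from Proposition~\ref{prop:np}(a) with $F=202$, and fix the constants
\[
 q=128B,\qquad t=8Bq,\qquad L=90\cdot2^{t+1},\qquad Q=qL^2,\qquad\eta=\frac1{8B}.
\]
Given a 3-SAT formula, apply both parts of Proposition~\ref{prop:np} to it.
This gives $(W_0,\cT_0,s_0)$ and $H=(V,E)$, which are both in the first case if the formula is satisfiable and both in the second case otherwise.
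We may assume that $s_0\le|W_0|\le Bs_0$, since otherwise the answer is immediate.
Put
\[
 \Delta=4s_0|V|,\qquad M=2^{t+1}\Delta,\qquad k=100M,\qquad K=2k+\Delta .
\]
Then $L\Delta=90M$ and $K\le201M$. Moreover, $K=(2+\delta)k$ for the constant $\delta=1/(100\cdot2^{t+1})$.
Let $(W,\cT)$ be the disjoint union of $M/s_0$ copies of $(W_0,\cT_0)$.
Thus $|W|\le BM$, and $\opt(W,\cT)$ is at most $M$ in the first case and larger than $202M$ in the second.

For $1\le j\le t$, let
\[
 d_j=2^j\Delta,\qquad r_j=k-d_j-\Delta,
\]
so that $99M\le r_j<100M$.
The \emph{class} $C_j$ consists of $2^jQs_0$ copies of each vertex of $H$. Hence
\begin{equation}\label{eq:class}
 |C_j|=Qd_j/4\ge64BL^2\Delta\ge|W| .
\end{equation}
The classes are disjoint, and their members are called \emph{centers}.
For $c\in C_j$ we write $r(c)=r_j$.
Fix a map $\pi$ from the centers to $W$ such that each $w\in W$ has at least $\lfloor|C_j|/|W|\rfloor\ge|C_j|/(2BM)$ preimages in each class $C_j$.
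A \emph{clause} is a set of centers that consists of exactly one copy of each vertex of some hyperedge and has at most $Q/q$ members in each class.
As $Q$ is a constant, there are polynomially many clauses.

For each clause $u$, take a de Bruijn graph~\cite{dB} over the alphabet $u\cup\{*\}$.
Its vertices are the words of length $L$, and the words $a_1\cdots a_L$ and $a_2\cdots a_{L+1}$ are adjacent whenever they are distinct.
Let $Y_u$ be the graph obtained by replacing every edge with a path of length $\Delta$.
We write $y(u,c)$ for the word $c^L$, where $c\in u$, and $o_u$ for the word ${*}^L$.
Any word can be turned into $c^L$ by $L$ shifts, and one shift changes the number of occurrences of $c$ by at most $1$.
This gives two properties of the distances in $Y_u$:
\begin{enumerate}
\item[(Y1)] every vertex is at distance at most $90M+\Delta$ from $y(u,c)$;
\item[(Y2)] every word not containing $c$ is at distance at least $90M$ from $y(u,c)$.
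\end{enumerate}

The graph $G$ consists of the disjoint graphs $Y_u$, a vertex for each center, a vertex for each member of $W$ and of $\cT$, one more vertex $z$, and the following internally disjoint paths:
\begin{itemize}
\item for each $T\in\cT$, a path of length $25M$ from $T$ to each vertex of $T\cup\{z\}$;
\item for each center $c$, a path of length $60M$ from $c$ to $\pi(c)$;
\item for each clause $u$ and each $c\in u$, a path of length $r(c)-90M$ from $c$ to $y(u,c)$, called a \emph{leg}.
\end{itemize}
Every leg has length between $9M$ and $10M$.
The graph $G$ is connected and can be built in polynomial time.
Deleting the centers splits it into a component $P_0$ that contains $z$ and, for each clause $u$, a component $P_u$ formed by $Y_u$ and the inner vertices of its legs.

\begin{lemma}\label{lem:dist}
The graph $G$ has the following properties.
\begin{enumerate}
\item[(i)] Distinct centers are at distance at least $108M$.
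\item[(ii)] For $x\in P_u$, call $c\in u$ \emph{near} $x$ if $G[P_u\cup\{c\}]$ has an $x$--$c$ path shorter than $r(c)$. At most $L+1$ centers are near $x$, and no center is near $o_u$.
\item[(iii)] For each $x\in P_0$ there is a set $T_x\in\cT$ such that $\pi(c)\in T_x$ whenever $c$ is a center and $G[P_0\cup\{c\}]$ has an $x$--$c$ path shorter than $110M$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) It suffices to consider a path between two centers whose inner vertices lie in one component.
In $P_0$, such a path has length at least $120M$.
In $P_u$, it uses two legs and crosses $Y_u$, so by (Y2) its length is at least $9M+90M+9M$.

(ii) If $x$ is an inner vertex of a leg, then by (Y2) only the center of that leg can be near $x$.
If $x\in Y_u$, then $c$ is near $x$ only if their distance in $Y_u\cup\{\text{leg of }c\}$ is less than $r(c)$, that is, only if $x$ is at distance less than $90M$ from $y(u,c)$ in $Y_u$.
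Now $x$ lies on the path between two words $a_1\cdots a_L$ and $a_2\cdots a_{L+1}$, and (Y2) forces $c\in\{a_1,\dots,a_{L+1}\}$.
The statement about $o_u$ also follows from (Y2).

(iii) If $x$ lies on a path of length $25M$ from the construction, let $T_x$ be the endpoint in $\cT$ of one such path.
Otherwise $x$ is an inner vertex of the path from some center $c'$ to $\pi(c')$, and we let $T_x$ be any set containing $\pi(c')$.
Suppose that $\pi(c)\notin T_x$.
An $x$--$c$ path in $G[P_0\cup\{c\}]$ must then traverse three whole paths of the construction: one from a vertex of $W\cup\{z\}$ to some $T\ne T_x$, the one from $T$ to $\pi(c)$, and the one from $\pi(c)$ to $c$.
Its length is at least $25M+25M+60M$.
\end{proof}

\begin{lemma}\label{lem:np}
If the formula is satisfiable, then $\bn(G)\le k$. Otherwise $\bn(G)>K$.
\end{lemma}

\begin{proof}
Suppose first that the formula is satisfiable.
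Place $z$ at position $50M$. This burns all the paths of length $25M$.
Place the at most $M$ sets of a cover of $W$ at positions among $95M,\dots,96M-1$.
Every center $c$ is reached from one of these sets through $\pi(c)$ in $85M$ steps.
So they burn all the paths of length $60M$ and all the legs.

Next, take a vertex cover of $H$ of size at most $2|V|/Q$.
By \eqref{eq:class}, its vertices have at most $d_j/2$ copies in $C_j$.
Place these copies at positions among $k-d_j,\dots,k-d_j/2-1$.
These ranges are disjoint for distinct $j$ and lie above $99M$.
Every clause $u$ contains one of the placed centers, say $c\in C_j$.
By (Y1), every vertex of $Y_u$ is within distance $r_j+\Delta=k-d_j$ of $c$, and so it is burned.
Hence $\bn(G)\le k$.

\medskip
Now suppose that the formula is unsatisfiable, and let $(b_0,\dots,b_{K-1})$ be any sequence of vertices.
For each position $i$, we mark centers by three rules.
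\begin{enumerate}
\item[(M1)] If $b_i$ is a center, mark it. If $b_i\in P_u$ for a clause $u$, mark one arbitrary center of $u$ and all centers near $b_i$.
\item[(M2)] If $b_i\in P_u$ for a clause $u$, mark all $c\in u$ with $2r(c)\le i$.
\item[(M3)] If $b_i\in P_0$, mark all $c$ with $\pi(c)\in T_{b_i}$.
\end{enumerate}

We claim that $u$ contains a marked center whenever $o_u\in N_i[b_i]$.
If $b_i\in P_u$, this holds by (M1).
Otherwise, a shortest path from $b_i$ to $o_u$ contains a center, and its last center $c$ belongs to $u$.
By Lemma~\ref{lem:dist}(ii), the part after $c$ has length at least $r(c)$.
So the part from $b_i$ to $c$ has length at most $i-r(c)<102M$, and by Lemma~\ref{lem:dist}(i) it contains no other center.
There are three cases.
\begin{itemize}
\item If $b_i=c$, then (M1) marks $c$.
\item If $b_i\in P_0$, then (M3) marks $c$ by Lemma~\ref{lem:dist}(iii).
\item If $b_i\in P_{u'}$ for a clause $u'$, then $c\in u'$. Either $c$ is near $b_i$ and (M1) marks it, or $r(c)\le i-r(c)$ and (M2) marks it.
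\end{itemize}
This proves the claim. It remains to find a clause without marked centers.

Fix a class $C_j$.
By Lemma~\ref{lem:dist}(ii) and \eqref{eq:class}, the number of centers marked by (M1) is at most
\[
 K(L+2)\le\tfrac{201}{90}L(L+2)\Delta\le3L^2\Delta\le\frac{|C_j|}{8B}.
\]
Only $K-2r_j=2d_j+3\Delta\le4d_j$ positions are at least $2r_j$.
So the number of centers of $C_j$ marked by (M2) is at most
\[
 4d_j\cdot\frac Qq=\frac{16|C_j|}{q}=\frac{|C_j|}{8B}.
\]
Rule (M3) involves at most $201M$ sets of $\cT$.
Since $\opt(W,\cT)>202M$, these sets miss more than $M$ elements of $W$.
By the choice of $\pi$, at least $|C_j|/(2B)$ centers of $C_j$ are therefore not marked by (M3).
Altogether, at least $|C_j|/(4B)$ centers of $C_j$ are unmarked.

It follows that, for every $j$, at least $|V|/(4B)$ vertices of $H$ have an unmarked copy in $C_j$.
Let $V'$ be the set of vertices of $H$ that have unmarked copies in at least $q$ classes.
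Double counting gives
\[
 \frac{t|V|}{4B}\le t|V'|+q|V|=t|V'|+\frac{t|V|}{8B}.
\]
Thus $|V'|\ge\eta|V|$, and $V'$ contains a hyperedge.
We select an unmarked copy of each vertex of this hyperedge in turn, avoiding the classes from which $Q/q$ copies have already been selected.
This is always possible: before each step fewer than $Q$ copies have been selected, so fewer than $q$ classes have to be avoided.
The selected copies form a clause $u$ with no marked center.
By the claim, $o_u$ is not burned. Hence $\bn(G)>K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:np}]
The instance $(G,k)$ is computed from the formula in polynomial time, $G$ is connected, and $K=(2+\delta)k$ for a constant $\delta>0$ that does not depend on the formula.
The theorem follows from Lemma~\ref{lem:np}.
\end{proof}

\end{document}
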